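\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Resonant Tunneling and Charge Relaxation at the Coulomb Blockade Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nonlinear conductance of a metallic single electron transistor is studied beyond the resonant tunneling approximation of K\"onig, Schoeller and Sch\"on. For two charge states we obtain the complete current in third order in the tunnel conductance, at arbitrary bias, gate voltage and temperature. Near the blockade threshold the previously omitted diagrams contain leading logarithms, which we sum to all orders. While the excitation energy is reduced by a factor $\zeta$, the relaxation and dephasing rates are multiplied by $(2+\zeta^3)/3$ and $(4-\zeta^3)/3$. Slow charge fluctuations therefore increase the broadening of the threshold. For very asymmetric junctions they turn the one-sided conductance peak into a symmetric cusp. For comparable junctions we give the first correction to the shape of the conductance step in closed form.
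\end{abstract}

\maketitle

The current through a small metallic island is suppressed by the charging energy $E_C$ unless a gate voltage brings two charge states close to degeneracy. For junctions of small conductance, $\alpha_{0,r}=h/(4\pi^2e^2R_r)\ll1$ with $r=L,R$, the resulting Coulomb oscillations are described by sequential tunneling \cite{AL} and, in the valleys, by cotunneling \cite{AN}. At low energies higher orders renormalize the excitation energy and the conductance logarithmically \cite{Mat}. K\"onig, Schoeller and Sch\"on \cite{KSS} extended this picture to finite bias. They summed all real-time diagrams in which no more than two tunneling lines overlap in time. This ``resonant tunneling approximation'' (RTA) yields a closed formula for the nonlinear conductance, including a lifetime broadening of the blockade threshold.

Renormalization effects were subsequently observed \cite{Joyez}, and the current was calculated in second order with all charge states \cite{KSS2}. For two charge states the RTA is exact in that order and contains the leading logarithms of $E_C/eV$. It has been extended to the counting statistics \cite{UGS}, and the scaling has been generalized to nonthermal reservoirs \cite{RBC}. In these treatments one common factor renormalizes the gap, the conductance and hence the transition rates. Third-order and nonperturbative results exist for equilibrium properties \cite{equil}. We are not aware of a calculation of the third-order current, or of an analytic treatment of the threshold beyond the RTA.

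Here we address both questions. We use equations of motion for system-reservoir correlations, in the spirit of Ref.~\cite{TK}, and a renormalization group in Liouville space, an approach introduced in Ref.~\cite{RTRG}. That bias-induced relaxation terminates the scaling is known from the Kondo problem \cite{Kondo}. In the transistor the relaxation is itself renormalized before this happens. We find the following.
(i) The third-order diagrams missing from the RTA combine into a single integral, Eq.~(\ref{J}).
(ii) At the threshold they diverge like a squared logarithm, so that the RTA fails there already in the leading logarithmic approximation. The sum of all leading logarithms gives the rates (\ref{rates}) and the current (\ref{main}).
(iii) For comparable junctions the first correction to the conductance step, including its nonlogarithmic part, is given by Eq.~(\ref{step}).
These are asymptotic results for small conductance in the usual sense of diagrammatic theory. We identify the order of the neglected terms but do not bound them rigorously.

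We consider the model of Ref.~\cite{KSS} and set $\hbar=k_B=e=1$. Two charge states $n=0,1$ differ in energy by $\Delta_0$, and the bias is $V=\mu_L-\mu_R>0$. With $\sigma^+=|1\rangle\langle0|$ the Hamiltonian reads
\begin{equation}
H=\Delta_0\,n+H_B+\sigma^+B+\sigma^-B^\dagger ,\qquad B=\int_1B_1 .
\label{H}
\end{equation}
The index $1$ stands for a junction $r_1$ and a frequency $\omega_1$, $\int_1=\sum_{r_1}\int d\omega_1$, and $[B_1,H_B]=\omega_1B_1$. In junctions with many channels the electron-hole operators $B_1$ obey Wick's theorem. Their contractions are $\langle B_1^\dagger B_2\rangle=\alpha_1^+\delta_{12}$ and $\langle B_1B_2^\dagger\rangle=\alpha_1^-\delta_{12}$, where
\begin{equation}
\alpha_r^\pm(\omega)=\pm\alpha_{0,r}\,\frac{\omega-\mu_r}{e^{\pm(\omega-\mu_r)/T}-1}
\end{equation}
is cut off at $|\omega-\mu_r|\sim E_C$. We write $\alpha_r=\alpha_r^++\alpha_r^-$, and an omitted junction index implies a sum over $r$. The result of Ref.~\cite{KSS} is
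\begin{equation}
I_{\rm RTA}=2\pi\int d\omega\,
\frac{\alpha_L^+\alpha_R^--\alpha_L^-\alpha_R^+}{|\omega-\Delta_0-\sigma(\omega)|^2},
\qquad
\sigma(\omega)=\int d\omega'\,\frac{\alpha(\omega')}{\omega-\omega'+i0}.
\label{RTA}
\end{equation}

To go further we introduce the projectors $\hat P_n$ on the charge states, with averages $P_n$, and the stationary correlations
\[
p_1=\langle\sigma^-B_1^\dagger\rangle,\qquad
r^n_{12}=\langle\hat P_n:\!B_1^\dagger B_2\!:\rangle,\qquad
q_{132}=\langle\sigma^-\!:\!B_1^\dagger B_3^\dagger B_2\!:\rangle .
\]
Colons mean that contractions are subtracted. These quantities are the sums of all diagrams which end with one, two and three open tunneling lines. The currents into the island are $I_r=-2\,{\rm Im}\int d\omega\,p_r(\omega)$, with $I_L=-I_R=I$.

A product $:\!X\!:$ multiplied by $B$ from the left (right) equals $:\!XB\!:$ plus a contraction $\alpha^-$ ($\alpha^+$) for each $B^\dagger$ in $X$. For multiplication by $B^\dagger$ the two weights are interchanged. The stationarity condition $i0\,\langle O\rangle=\langle[O,H]\rangle$ therefore gives
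\begin{align}
x_1\,p_1&=\alpha_1^+P_0-\alpha_1^-P_1+\int_2(r^0_{12}-r^1_{12}),\label{e1}\\
x_{12}\,r^1_{12}&=\alpha_1^+p_2^*-\alpha_2^+p_1+\int_3(q_{231}^*-q_{132}),\label{e2}\\
x_{12}\,r^0_{12}&=\alpha_2^-p_1-\alpha_1^-p_2^*-\int_3(q_{231}^*-q_{132}),\label{e3}\\
x_{132}\,q_{132}&=\alpha_3^+r^0_{12}-\alpha_3^-r^1_{12}+(1\leftrightarrow3)+O(\alpha_0^4).\label{e4}
\end{align}
Here $x_1=\omega_1-\Delta_0+i0$, $x_{12}=\omega_1-\omega_2+i0$ and $x_{132}=\omega_1+\omega_3-\omega_2-\Delta_0+i0$. The RTA amounts to $q=0$.

Since $q$ is of order $\alpha_0^3$, the third-order current requires only its leading term. Elimination of $p$, $r$ and $q$ makes $I_r$ linear in the $P_n$, with $I_r=2\pi[\alpha_r^+(\Delta_0)-\alpha_r(\Delta_0)P_1]$ in first order. We use the combination $I=c_LI_L+c_RI_R$ with
\[
c_L=\alpha_R(\Delta_0)/\alpha(\Delta_0),\qquad c_R=-\alpha_L(\Delta_0)/\alpha(\Delta_0),
\]
whose first-order term does not depend on $P_1$. The error of the RTA in $P_1$, which is $O(\alpha_0^2)$, then enters $I$ only in fourth order. What remains is the direct contribution of $q$. By Eqs.~(\ref{e1})--(\ref{e3}) it equals
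\begin{equation}
I_3=4\,{\rm Im}\int_{123}c_1\frac{q^*_{231}-q_{132}}{x_1x_{12}}
=2\,{\rm Im}\int_{123}k_{12}\,q_{132},
\qquad
k_{12}=\frac{2}{x_{12}}\left(\frac{c_2}{x_2^*}-\frac{c_1}{x_1}\right),
\end{equation}
where $c_1\equiv c_{r_1}$. For $P_0=1$ the lowest-order solution is
\[
p_1=\frac{\alpha_1^+}{x_1},\qquad
r^1_{12}=\frac{\alpha_1^+\alpha_2^+}{x_1x_2^*},\qquad
r^0_{12}=\frac1{x_{12}}\left(\frac{\alpha_1^+\alpha_2^-}{x_1}-\frac{\alpha_1^-\alpha_2^+}{x_2^*}\right).
\]
We insert it in Eq.~(\ref{e4}) and use $x_1+x_{32}=x_{132}$. The solution for $P_1=1$ follows by interchanging $\alpha^+\leftrightarrow\alpha^-$ and $r^0\leftrightarrow r^1$ and reversing the signs of $p$ and $q$. Thus $I=I_{\rm RTA}+I_3+O(\alpha_0^4)$ with
\begin{equation}
\begin{split}
I_3&=\frac{\alpha^-(\Delta_0)\,J_+-\alpha^+(\Delta_0)\,J_-}{\alpha(\Delta_0)},\\
J_\pm&=2\,{\rm Im}\int_{123}(k_{12}+k_{32})\,\frac{\alpha_1^\pm}{x_1}
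\left(\frac{\alpha_2^\mp\alpha_3^\pm}{x_{12}\,x_{132}}
-\frac{\alpha_2^\pm\alpha_3^\mp}{x_2^*\,x_{32}}\right).
\end{split}
\label{J}
\end{equation}
All denominators are boundary values from ${\rm Im}\,\omega_{1,3}>0>{\rm Im}\,\omega_2$, so no further regularization is needed. The result holds for $T>0$, and for $T=0$ away from the thresholds $\Delta_0=\mu_r$.

Its content is most transparent in the blockade regime, $\Delta_0>\mu_L$ and $T=0$. Then $I_3=J_+$, and $x=\omega-\Delta_0$ is negative wherever $\alpha^+(\omega)\neq0$. In the first term of $J_+$ we use $x_{12}+x_3=x_{132}$. In the second we take the complex conjugate, use $k_{12}^*=k_{21}$, and interchange $2$ and $3$. Dropping terms odd under $1\leftrightarrow3$ we find
\begin{align*}
J_+&=2\,{\rm Im}\int_{123}\frac{\alpha_1^+\alpha_2^-\alpha_3^+}{x_1x_3}
\left[\frac{k_{32}}{x_{12}}-\frac{k_{31}}{x_{32}}-\frac{k_{12}+k_{32}}{x_{132}}\right]\\
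&=2\,{\rm Im}\int_{123}\frac{\alpha_1^+\alpha_2^-\alpha_3^+}{x_1x_3}
\left[\frac{4(c_3-c_2)}{x_1(\omega_3-\omega_1)x_{32}}-\frac{2(c_1+c_3-c_2)}{x_1x_3\,x_{132}}\right].
\end{align*}
The second line is the partial fraction decomposition in $\omega_2$, again up to odd terms. The imaginary part gives
\begin{align}
I_3&=(1+c_L)\,\Gamma_\uparrow
-8\pi\int d\omega\,\frac{\alpha_L^+(\omega)\alpha_R^-(\omega)}{x}\;
{\rm P}\!\!\int d\omega'\,\frac{\alpha^+(\omega')}{x'^2(\omega-\omega')},\label{block}\\
\Gamma_\uparrow&=4\pi\int d\omega\,d\omega'\,
\frac{\alpha_L^+(\omega)\,\alpha_L^+(\omega')\,\alpha_R^-(\omega+\omega'-\Delta_0)}{x^2x'^2}.
\label{up}
\end{align}
The second term of Eq.~(\ref{block}) corrects the cotunneling amplitude. For $V\ll\Delta_0-\mu_L$ it equals $4\alpha_0$ times the cotunneling current. The first term describes a process which the RTA does not contain. Two electrons enter from the left and one leaves to the right, so that the island ends in the excited state. The golden rule with the amplitude $2/(xx')$, and a factor $1/2$ for the two equivalent pairs, reproduces Eq.~(\ref{up}).

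We now approach the threshold. Let $\mu_L=0$, $\epsilon=\Delta_0\ll V$, $a=\alpha_{0,L}$, $b=\alpha_{0,R}$, and let $\Gamma=2\pi bV$ be the escape rate through the right junction. In Eq.~(\ref{block}) the part with $\alpha_R^+(\omega')$ stays finite as $\epsilon\to0$. The part with $\alpha_L^+(\omega')$, symmetrized in the two frequencies, is $-\Gamma_\uparrow$ with $\alpha_R^-$ replaced by $[x\alpha_R^-(\omega)-x'\alpha_R^-(\omega')]/(x-x')$. Both this function and the one in Eq.~(\ref{up}) may be replaced by $\alpha_R^-(\omega)\alpha_R^-(\omega')/bV$. Indeed, at $\epsilon=0$ the differences vanish when either frequency does, and give convergent integrals. The remaining integral factorizes, and with $c_L\to1$ we obtain
\begin{equation}
I_3=2\Gamma a^2\left[\ln\frac V\epsilon-2\right]^2+{\rm const}.
\label{log2}
\end{equation}
The cotunneling current is $\Gamma a[\ln(V/\epsilon)-2]$. Hence Eq.~(\ref{log2}) belongs to the leading series $\Gamma[a\ln(V/\epsilon)]^n$, which the RTA does not sum correctly.

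We sum this series for $|\epsilon|,T\ll V$. Frequencies between $E_C$ and $V$ produce the known factor $Z=[1+2\alpha_0\ln(E_C/V)]^{-1}$ and move the threshold to some value $\Delta_0^*(V)$ \cite{KSS,KSS2}. From now on
\[
a=Z\alpha_{0,L},\qquad b=Z\alpha_{0,R},\qquad \epsilon=Z(\Delta_0-\Delta_0^*),\qquad\Gamma=2\pi bV .
\]
We determine the line shape and do not recalculate the position $\Delta_0^*$. For $|\omega|\ll V$ the right junction has $\alpha_R^+=0$ and $\alpha_R^-=\Gamma/2\pi$. Its lines are local in time and sum to a damping term $\Gamma(\sigma^-\rho\sigma^+-\{n,\rho\}/2)$ in the equation for the density matrix. The current is $I=\Gamma(1+\langle\sigma_z\rangle)/2$. For the Bloch vector the damping reads
\begin{equation}
\dot S_z=-\Gamma_0-\Gamma_1S_z,\qquad \dot S_{x,y}=-\Gamma_2S_{x,y},
\label{Bloch}
\end{equation}
initially with $\Gamma_0=\Gamma_1=2\Gamma_2=\Gamma$. Frequencies of order $V$ change these parameters by relative amounts $O(\alpha_0)$, without large logarithms.

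The left junction couples as $\sigma_xX_x+\sigma_yX_y$, with $X_x=(B_L+B_L^\dagger)/2$ and $X_y=i(B_L-B_L^\dagger)/2$. Since $\alpha_L^+(\omega)=\alpha_L^-(-\omega)$, these are two independent Ohmic baths, as in the model of Ref.~\cite{Novais}. We lower their cutoff $D=Ve^{-\ell}$ and denote the running conductance by $a_\ell$. For $D\gg T$ a shell $d\ell$ has the correlation function $\frac12a_\ell D^2e^{-iDt}d\ell$ in each bath.

Let $\mathcal L$ generate the evolution of the island and all slower modes, damping included. Define $\mathcal J_k\rho=[\sigma_k,\rho]/2$ and $\mathcal A_k\rho=\{\sigma_k,\rho\}/2$. In Laplace space one line from the shell adds to $s-\mathcal L$ the self-energy
\begin{equation}
\delta\Sigma=2a_\ell D^2d\ell\sum_{k=x,y}\mathcal J_k\,
\frac{1}{D^2+(s-\mathcal L)^2}\,\big[(s-\mathcal L)\mathcal J_k-iD\mathcal A_k\big].
\label{shell}
\end{equation}
Because $\mathcal L$ stands under the line, this expression contains crossings with any number of other lines. We expand in $1/D$. The term of order $D$ vanishes, since $\mathcal J_k\mathcal A_k\rho=[\sigma_k^2,\rho]/4=0$. The next term is $2a_\ell d\ell\sum_k\mathcal J_k(s-\mathcal L)\mathcal J_k$. To restore the coefficient of $s$ we write $s-\mathcal L+\delta\Sigma=\mathcal N(s-\mathcal L-d\mathcal L)\mathcal N$ with $\mathcal N=1+a_\ell d\ell\sum_k\mathcal J_k^2$. This gives
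\begin{equation}
\frac{d\mathcal L}{d\ell}=-a_\ell\sum_{k=x,y}\big[\mathcal J_k,[\mathcal J_k,\mathcal L]\big].
\label{flow}
\end{equation}

Diagrams with two lines near the cutoff, including those built from the omitted terms of Eq.~(\ref{shell}), add $O(a_\ell^2)$ to this flow. As $\int a_\ell^2d\ell\le a/2$ by Eq.~(\ref{zeta}) below, their total effect is $O(a)$. No term proportional to $D$ can arise in higher orders either. It would be present at $\Gamma=\epsilon=T=0$. There the fast modes are excited only virtually, and by electron-hole symmetry they shift both charge states equally.

The $\mathcal J_k$ generate rotations of the pseudospin. On a component of $\mathcal L$ which is a spherical tensor of rank $j$ and index $m$, the double commutator in Eq.~(\ref{flow}) has the eigenvalue $j(j+1)-m^2$. (Scaling dimensions proportional to $j(j+1)$ are familiar from the multichannel Kondo model \cite{AffL}.) The tunneling vertices have $j=|m|=1$, and $a_\ell$ is quadratic in them. Therefore $da_\ell/d\ell=-2a_\ell^2$, i.e.
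\begin{equation}
a_\ell=\zeta a,\qquad \zeta=\frac1{1+2a\ell},
\label{zeta}
\end{equation}
and a general component is multiplied by $\zeta^{[j(j+1)-m^2]/2}$. The gap has $j=1$, $m=0$ and becomes $\zeta\epsilon$, in agreement with Ref.~\cite{Mat}. The damping (\ref{Bloch}), however, has three components with $m=0$. The trace $\Gamma_1+2\Gamma_2$ has $j=0$, the inhomogeneous term $\Gamma_0$ has $j=1$, and the anisotropy $\Gamma_1-\Gamma_2$ has $j=2$. They scale as $1$, $\zeta$ and $\zeta^3$, so that
\begin{equation}
\Gamma_0=\zeta\,\Gamma,\qquad
\Gamma_1=\frac{2+\zeta^3}{3}\,\Gamma,\qquad
\Gamma_2=\frac{4-\zeta^3}{6}\,\Gamma .
\label{rates}
\end{equation}
The flow generates a pure dephasing rate $\Gamma_2-\Gamma_1/2=\Gamma(1-\zeta^3)/3$ and an excitation rate $(\Gamma_1-\Gamma_0)/2=\Gamma(1-\zeta)^2(2+\zeta)/6$. The latter starts as $2\Gamma a^2\ell^2$, which is the leading term of Eq.~(\ref{up}).

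In each step the stationary density matrix changes from $\rho$ to $\mathcal N\rho$. Since $\sum_k\mathcal J_k^2\sigma_z=2\sigma_z$, the original average $\langle\sigma_z\rangle$ equals $\zeta S_z$, with $S_z$ taken in the renormalized model. We stop the flow at $D\sim\max\{|\zeta\epsilon|,\Gamma_2,T\}$. No large logarithm is left, and a single left line is sufficient,
$p_1=(\alpha_1^+P_0-\alpha_1^-P_1)/(\omega_1-\zeta\epsilon+i\Gamma_2)$.
The balance $2I_L=\Gamma_0+\Gamma_1S_z$ then gives $S_z=-(\Gamma_0+2\pi a\zeta^2\epsilon)/(\Gamma_1+W)$ with
\begin{equation}
W=2a\zeta\int_{-D}^{D}d\omega\,
\frac{\Gamma_2\,\omega\coth(\omega/2T)}{(\omega-\zeta\epsilon)^2+\Gamma_2^2}
=4a\zeta\left\{\pi T+{\rm Re}\left[(\Gamma_2+i\zeta\epsilon)\left(\ln\frac D{2\pi T}-\Psi\right)\right]\right\}.
\label{W}
\end{equation}
Here $\Psi=\psi[1+(\Gamma_2+i\zeta\epsilon)/2\pi T]$, and $\psi$ is the digamma function. We have used the large-$D$ form of the integrals. The difference is supplied, to this order in $a$, by the terms omitted from Eq.~(\ref{shell}). Choosing $\ln(D/2\pi T)={\rm Re}\,\Psi$ we arrive at our central result,
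\begin{equation}
\begin{split}
I&=\frac\Gamma2\left[1-\frac{\zeta^2\,(\Gamma+2\pi a\zeta\epsilon)}
{\Gamma_1+4a\zeta\,(\pi T+\zeta\epsilon\,{\rm Im}\,\Psi)}\right],\\
\frac1\zeta&=1+2a\left(\ln\frac V{2\pi T}-{\rm Re}\,\Psi\right),
\end{split}
\label{main}
\end{equation}
with $\Gamma_1$ and $\Gamma_2$ from Eq.~(\ref{rates}). It holds for any value of $a\ell$. The corrections to $I/\Gamma$ are of order $\alpha_0$, apart from terms which vanish with $\epsilon/V$ and $T/V$. The other threshold follows by interchanging $L\leftrightarrow R$ and reversing $\epsilon$.

For comparison we split the integral (\ref{RTA}) at the same frequency $D$. Above it the denominator is $\omega^2/\zeta^2$, with $\zeta$ taken at $|\omega|$, and the contribution is $\Gamma\int a\zeta^2d\ell=\Gamma(1-\zeta)/2$. Below it we recover the original integral with $a$, $\epsilon$ and $\Gamma$ all multiplied by $\zeta$. Hence the RTA also leads to Eq.~(\ref{main}), but with $\Gamma_1=2\Gamma_2=\zeta\Gamma$. It lets both rates vanish for $\zeta\to0$, whereas according to Eq.~(\ref{rates}) both tend to $2\Gamma/3$. At $T=0$ and $a|\epsilon|\ll\Gamma$ the two currents differ by
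\[
\frac{\Gamma}{2}\,\zeta\,(1-\kappa)=2\Gamma a^2\ell^2+\dots,\qquad
\kappa\equiv\frac{\Gamma_0}{\Gamma_1}=\frac{3\zeta}{2+\zeta^3}.
\]
There is no term linear in $a\ell$, as required by the exactness of the RTA in second order. The quadratic term agrees with the independent result (\ref{log2}).

The measured line shape is $g=-\partial I/\partial\epsilon$. It determines the response to the gate, $\partial I/\partial\Delta_0=-Zg$. Near the threshold it also gives the nonlinear conductance, $\partial I/\partial V\simeq Z\,(d\Delta_0^*/dV)\,g$. At $T=0$ we have ${\rm Im}\,\Psi=\arctan(\zeta\epsilon/\Gamma_2)$. Differentiating $S_z$ at fixed $D$ we obtain, to leading order in $a$,
\begin{equation}
g=\pi a\zeta^2\kappa\;
\frac{1-(2\kappa/\pi)\arctan(\zeta\epsilon/\Gamma_2)}
{\big(1+2\pi a\zeta^2|\epsilon|/\Gamma_1\big)^2}.
\label{shape}
\end{equation}
For $b\ll a$ this is a peak of width $\Gamma_1/(2\pi a\zeta^2)\ll V$, with a much narrower step at its center. Across the peak $\zeta^{-1}\simeq1+2a\ln(R_R/R_L)$. In the RTA $\kappa=1$, and the peak lies entirely on the conducting side. In Eq.~(\ref{shape}) the conductance just beyond the step is a finite fraction $(1-\kappa)/(1+\kappa)$ of that just before it. The peak height is that of the RTA times $\kappa(1+\kappa)/2$, and the step is wider by the factor $(4-\zeta^3)/3\zeta$. For $\zeta=1/2$ these three numbers are $0.17$, $0.60$ and $2.6$. For $\zeta\to0$ the step disappears and the peak becomes a symmetric cusp. The RTA then overestimates its height by the unbounded factor $4/(3\zeta)$.

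For comparable junctions $a\ell\sim\alpha_0\ln(1/\alpha_0)$ is small, and the terms without logarithms matter. We calculate them at $T=0$, for fixed $a/b$ and $E_C/V$, in the region $\epsilon\sim\gamma\equiv\Gamma/2$. With
\[
\xi=\epsilon-i\gamma,\qquad \Lambda=\ln(V/\xi)=\lambda+i\theta,\qquad F=\xi\Lambda ,
\]
the leading current is $-2a\,{\rm Im}\,F$ plus a constant. It is of order $\alpha_0^2V$, and we need the order $\alpha_0^3V$.

We separate the frequency integrals into regions \cite{BS}. Only left lines with $|\omega|\sim\gamma$, which we call slow, produce a nonpolynomial dependence on $\epsilon$. All other lines are local on the time scale $1/\gamma$. They give the damping, and corrections which can be expanded in $\alpha_0$ and $\epsilon/V$. Each slow line costs a factor $a$ relative to $\Gamma$, so at most two occur. A single slow line spans one off-diagonal propagator. Apart from a polynomial it therefore contributes ${\rm Im}(Q\Lambda)$ with
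\begin{equation}
Q=-2a\xi+Q_1\,\alpha_0\epsilon^2/V+Q_2\,\alpha_0^2\epsilon+Q_3\,\alpha_0^3V
\label{Q}
\end{equation}
and complex numbers $Q_i$. This form holds both for the full theory and for the RTA. We will fix the differences between their $Q_i$ by matching.

For two slow lines the damped model with $\Gamma_0=\Gamma_1=2\Gamma_2=2\gamma$ and a sharp cutoff $V$ is sufficient. In Eq.~(\ref{e1}) $1/x_1$ becomes $h_1=1/(\omega_1-\xi)$. In Eq.~(\ref{e2}) $x_{12}$ becomes $x_{12}+2i\gamma$, while the equation for $r^0+r^1$ is unchanged. In lowest order
\[
p_1=\alpha_1^+h_1,\quad
P_1=-\frac a\gamma\,{\rm Im}\,F,\quad
r^1_{12}=p_1p_2^*,\quad
r^0_{12}+r^1_{12}=a\,\frac{\omega_2p_1-\omega_1p_2^*}{x_{12}} .
\]
We insert these in Eq.~(\ref{e1}). For large cutoff the required integrals are
\begin{gather*}
\int_1\alpha_1^+h_1=a(F-V),\qquad
\int_1\alpha_1^+h_1^2=a(\Lambda-1),\qquad
\int_1\alpha_1h_1=a(2F-i\pi\xi),\\
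\int_2\frac{\omega_2}{x_{12}}=-2V-i\pi\omega_1,\qquad
\int_1\frac{\omega_1h_1}{x_{12}}=-i\pi .
\end{gather*}
The terms $V\,{\rm Im}\,\Lambda$ cancel. Up to a polynomial in $\epsilon$, the coefficient of $a^2$ in the current is
\begin{align}
&-\frac2\gamma\,{\rm Im}F\,(2\,{\rm Im}F-\pi\epsilon)+4\,{\rm Im}[(\Lambda-1)F^*]+2\pi\,{\rm Re}F\nonumber\\
&\qquad=\frac{\epsilon^2}{\gamma}(2\pi\theta-4\theta^2)+8\epsilon\theta\lambda+4\epsilon\theta
+\gamma\,(4\theta^2+2\pi\theta-4\lambda).
\label{two}
\end{align}
In Eq.~(\ref{RTA}) the corresponding coefficient is
\begin{align}
&-4\gamma\,{\rm Re}\int_0^Vdy\,\frac{y^2\,[2\ln(V/y)-i\pi]}{(y+\xi)^2(y+\xi^*)}\nonumber\\
&\qquad=-\frac{2\pi\epsilon^2\theta}{\gamma}+8\epsilon\theta\lambda-4\epsilon\theta
+\gamma\,(4\theta^2-2\pi\theta+4\lambda-4\lambda^2),
\label{twoRTA}
\end{align}
again up to a polynomial. Here we used partial fractions and $\int_0^Vdy\,2\ln(V/y)/(y+\xi)=\Lambda^2+\pi^2/3$. The difference of Eqs.~(\ref{two}) and (\ref{twoRTA}) is
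\[
4\gamma(\lambda^2-2\lambda+\pi\theta)+\frac{4\epsilon^2}{\gamma}\,\theta(\pi-\theta)+8\epsilon\theta .
\]
For $|\epsilon|\gg\gamma$ its last two terms tend to $4\pi\epsilon+4\gamma$ on both sides of the threshold.

In the range $\gamma\ll|\epsilon|\ll V$ ordinary perturbation theory applies, and $I-I_{\rm RTA}$ must reduce to $I_3$. It can contain no term of first or second order in $\alpha_0$. Hence $Q_1$ and $Q_2$ are the same as in the RTA, and the polynomial is fixed up to a constant. The coefficient of $\lambda$, which involves ${\rm Im}\,Q_3$, is fixed by Eq.~(\ref{log2}). With $u=\epsilon/\gamma$ and $\phi=\arctan u=\pi/2-\theta$ the result is
\begin{equation}
I-I_{\rm RTA}=4a^2\gamma\left[\left(\ln\frac{V}{\sqrt{\epsilon^2+\gamma^2}}-2\right)^2
+u^2\left(\frac{\pi^2}{4}-\phi^2\right)-2u\phi+K_0+K_1\phi\right].
\label{step}
\end{equation}
The numbers $K_0$ and $K_1$ are determined by the limits of Eq.~(\ref{J}) on the two sides of the threshold. They do not affect the shape of the step. Since $g=a(\pi-2\phi)$ in leading order, they only add a constant to the current and shift the threshold by $O(a\gamma)$. The correction to the shape thus contains no free parameter. In particular, the maximal slope of the step is that of the RTA multiplied by
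\begin{equation}
1-4a\left[\ln\frac1{\pi b}-\frac{\pi^2}4\right].
\end{equation}
The logarithm agrees with the expansion of Eq.~(\ref{shape}). The bracket happens to vanish at $b\approx0.027$, close to the renormalized conductances of the symmetric example in Ref.~\cite{KSS}. The first correction to the slope is therefore small in that example, but it grows with the asymmetry.

To summarize, we have obtained the current of the two-state transistor in third order, summed its leading logarithms at the blockade threshold, and determined the first correction to the conductance step. The broadening does not share the renormalization factor of the gap and the conductance. Slow charge fluctuations leave the trace of the relaxation matrix unchanged and make the relaxation isotropic. The clearest signature is conductance on the blockaded side of the threshold of an asymmetric transistor. It requires $2a\ln(R_R/R_L)\sim1$ and $k_BT\lesssim eVR_L/R_R$. For $a=0.1$ the first condition corresponds to a resistance ratio of about $150$, although at such a conductance the corrections of order $a$ will be noticeable.

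\end{document}
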